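\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{hypothesis}[proposition]{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\JJ}{{\mathbb J}}

\begin{document}

\title[Outlying coordinates by Lagrange interpolation]{Outlying coordinates in $\beta$ ensembles by Lagrange interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60B20, 60F10, 31A15}
\keywords{$\beta$ ensemble, large deviation, weighted polynomial, Christoffel function}

\begin{abstract}
Bloom proved a large deviation principle, with speed $n$, for one coordinate of a $\beta$ ensemble defined by a Bernstein-Markov measure on a closed subset of the plane. We give a short proof. Integrating the Lagrange interpolation formula shows that the density of one coordinate agrees, up to a factor $n^{1+\beta}$, with the reciprocal of an $L^\beta$ Christoffel function. Both large deviation bounds then become estimates for a single weighted polynomial. The proof uses neither the convergence of the empirical measure of the ensemble nor asymptotics of normalizing constants. It treats compact and unbounded sets together, and it dispenses with two of Bloom's hypotheses.
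\end{abstract}

\maketitle

\section{introduction}

Fix a closed set $Y\subset\CC$, a positive Borel measure $\tau$ with support $Y$, a continuous function $Q:Y\to\RR$ and a number $\beta>0$. Put $R=2Q/\beta$ and, for $z=(z_1,\ldots,z_n)\in Y^n$,
\begin{equation}\label{A}
A_n(z)=\big|D(z)\,e^{-n[R(z_1)+\cdots+R(z_n)]}\big|^\beta,\qquad D(z)=\prod_{i<j}(z_i-z_j).
\end{equation}
The $\beta$ ensemble with these data is the sequence of probability measures
$$Prob_n=\frac{A_n(z)}{Z_n}\,d\tau(z_1)\cdots d\tau(z_n)$$
on $Y^n$, where $Z_n$ is the normalizing constant. Taking for $\tau$ Lebesgue measure on $\RR$ or on $\CC$, one gets the eigenvalue distributions of the classical invariant matrix ensembles and the planar Coulomb gas.

Our subject is the law of one coordinate,
$$\psi_n(W)=Prob_n\{z_1\in W\},\qquad W\subset Y.$$
Bloom (\cite{B}, Theorems 6.2 and 7.3) showed that the $\psi_n$ obey a large deviation principle (l.d.p.) with speed $n$ and rate function
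\begin{equation}\label{J}
\JJ=\beta(R-V)=2Q-\beta V,
\end{equation}
where $V$ is the weighted Green function (see (\ref{V})). On the real line the corresponding results are in (\cite{AGZ}, section 2.6.2) and in the work of Borot and Guionnet \cite{BG1}, \cite{BG2}; a recent treatment is \cite{WZ}. These proofs study one coordinate in the field of the others, and they rest on the concentration, with speed $n^2$, of the empirical measure near the equilibrium measure. The argument in \cite{B} also requires the asymptotics of a ratio of normalizing constants, a localization of the integrals near the support of the equilibrium measure, separate lower bounds on and off that support, and a passage from compact to unbounded sets.

We prove the l.d.p. (Theorem \ref{main}) without any of these steps. The assumptions are:
\begin{enumerate}
\item $Y$ has positive logarithmic capacity.
\item (Hypothesis \ref{growth}) Growth conditions on $R$ and $\tau$.
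\item (Hypothesis \ref{BM}) A weighted Bernstein-Markov inequality on one compact set containing the zeros of $\JJ$.
\end{enumerate}
All three hold under the hypotheses of \cite{B}. It is further assumed there that $Y$ is regular (after truncation, if it is unbounded) and that $\JJ>0$ off the support of the equilibrium measure. We need neither condition.

The proof turns on Proposition \ref{key}. It says that the density $\varphi_n=d\psi_n/d\tau$ satisfies
\begin{equation}\label{two}
n^{-1-\beta}B_n\le\varphi_n\le B_n,\qquad
B_n(w)=\sup_{\substack{\deg p\le n-1\\ p\ne0}}\frac{|e^{-nR(w)}p(w)|^\beta}{\int_Y|e^{-nR}p|^\beta d\tau}.
\end{equation}
To bound $\varphi_n$ from below we may therefore use any polynomial we please. We need know nothing about the polynomial whose zeros are the other coordinates.

For $\beta=2$ the identity $n\varphi_n=B_n$ is classical. The argument for the right-hand inequality in (\ref{two}) is known for all $\beta$: it gives exponential tightness in \cite{B}, and it underlies the upper bounds of Ameur \cite{A2} and Ameur and Troedsson \cite{AT}. Lagrange polynomials with nodes at the points of a $\beta$ ensemble were used in \cite{CMMO}, \cite{A1}, \cite{A2}, \cite{AR} to study equidistribution, separation, localization and sampling, and their use at Fekete points goes back to Leja and Siciak (see \cite{S}). What we add is the left-hand inequality in (\ref{two}), which we have not found in the literature, and the observation that it yields the l.d.p. The polynomial estimates of sections 2 and 3 are classical. We prove them in order to show the whole argument.

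Constants $C,c>0$ may change at each occurrence. They do not depend on $n$, on the polynomial being estimated or on the point at which it is evaluated. We write $\|\cdot\|_E$ for the sup norm on $E$.

\section{polynomial estimates}

From now on $Y$ has positive capacity and the following holds.

\begin{hypothesis}\label{growth}
$\tau$ is finite on compact sets. If $Y$ is unbounded, there are $a,b>0$ with
$$\lim_{|z|\to\infty}\big(R(z)-(1+b)\log|z|\big)=+\infty,\qquad \int_{|z|>1}|z|^{-a}d\tau<\infty.$$
\end{hypothesis}

For compact $Y$ put $a=b=1$. In both cases
\begin{equation}\label{gr}
R(z)\ge(1+b)\log(1+|z|)-C\ \text{ on }Y,\qquad \int_Y(1+|z|)^{-a}d\tau<\infty.
\end{equation}
Let $\mathcal L$ be the class of subharmonic functions $u$ on $\CC$ such that $u\le R$ on $Y$ and $u-\log^+|z|$ is bounded above. It contains the constant $\min_YR$. The weighted Green function is
\begin{equation}\label{V}
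V(z)=\sup\{u(z):u\in\mathcal L\}.
\end{equation}
Its upper semicontinuous regularization is (\cite{ST}, Appendix B, Lemma 2.4)
\begin{equation}\label{Vstar}
V^*(z)=\int\log|z-t|\,d\mu(t)+\rho,
\end{equation}
where $\rho$ is a constant and $\mu$, the weighted equilibrium measure, is a probability measure with compact support. Of this we use only the consequence $V\le\log^+|z|+C$. By (\ref{gr}) it gives, on $Y$,
\begin{equation}\label{Jgr}
\JJ(z)\ge0,\qquad \JJ(z)\ge\beta b\log(1+|z|)-C.
\end{equation}
Thus $S^*=\{z\in Y:\JJ(z)=0\}$ is bounded. Fix an integer $n_0\ge a/(\beta b)$, so that
\begin{equation}\label{tail}
e^{-n_0\JJ(z)}\le C(1+|z|)^{-a}.
\end{equation}

By a \emph{weighted polynomial of degree} $n\ge1$ we mean a function $f=e^{-nR}p$ on $Y$, where $p$ is a polynomial of degree at most $n$. By (\ref{gr}), $|f|$ attains its maximum on $Y$. If $p\ne0$, then $\frac1n\log(|p|/\|f\|_Y)$ belongs to $\mathcal L$ and so is at most $V$. This is the Bernstein-Walsh inequality
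\begin{equation}\label{BW}
|f(z)|^\beta\le\|f\|_Y^\beta\,e^{-n\JJ(z)},\qquad z\in Y.
\end{equation}
It shows that the maximum of $|f|$ is attained on $S^*$. With (\ref{tail}) and (\ref{gr}) it also gives
\begin{equation}\label{int}
\int_Y|f|^\beta d\tau\le C\|f\|_Y^\beta\qquad(n\ge n_0).
\end{equation}

The next lemma says that (\ref{BW}) is nearly sharp at each point. It is the one-variable case of a theorem of Zaharjuta and Siciak (see \cite{S}), and we prove it by the usual device of discretizing a potential.

\begin{lemma}\label{sharp}
Let $z_0\in Y$ and $s>\JJ(z_0)$. For some $m\ge1$ there is a weighted polynomial $g$ of degree $m$ with $\|g\|_Y=1$ and $|g(z_0)|^\beta>e^{-ms}$.
\end{lemma}

\begin{proof}
Choose $v\in\mathcal L$ with $v(z_0)>R(z_0)-s/\beta$, and a real $\kappa$ with $\log^+|z|+\kappa\le R$ on $Y$. For small $\eta>0$ the subharmonic function
$$u=\max\big\{(1-\eta)v+\eta\min_YR,\ \log^+|z|+\kappa\big\}$$
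satisfies $u\le R$ on $Y$ and $u(z_0)>R(z_0)-s/\beta$. It equals $\log|z|+\kappa$ near infinity. By the Riesz decomposition (\cite{R}, section 3.7) and Liouville's theorem,
$$u(z)=\int\log|z-t|\,d\nu(t)+\kappa$$
for a probability measure $\nu$ with compact support. In particular $\log|z_0-t|$ is $\nu$-integrable.

Draw $t_1,t_2,\ldots$ independently from $\nu$, and put
$$\nu_m=\frac1m\sum_{j=1}^m\delta_{t_j},\qquad g_m(z)=e^{m(\kappa-R(z))}\prod_{j=1}^m(z-t_j).$$
By the strong law of large numbers we can fix an outcome for which $\nu_m\to\nu$ weak* and
$$\frac1m\log|g_m(z_0)|\longrightarrow u(z_0)-R(z_0)>-s/\beta.$$
Let $|g_m|$ attain its maximum at $x_m\in S^*$, and pass to a subsequence along which $x_m\to x\in Y$. Then $\delta_{x_m}\otimes\nu_m\to\delta_x\otimes\nu$ weak* on a compact set. Since $\log|z-t|$ is upper semicontinuous and $R$ is continuous,
$$\limsup_m\frac1m\log\|g_m\|_Y\le u(x)-R(x)\le0.$$
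Take $g=g_m/\|g_m\|_Y$ for a large $m$ in the subsequence.
\end{proof}

\section{Bernstein-Markov inequalities}

\begin{hypothesis}\label{BM}
There is a compact set $N$, with $S^*\subset N\subset Y$, having the following property. For each $\epsilon>0$ there is $C$ such that
$$\|f\|_N\le Ce^{\epsilon n}\int_N|f|\,d\tau$$
for all $n$ and all weighted polynomials $f$ of degree $n$.
\end{hypothesis}

Hypothesis 3.9 of \cite{B} asks for this inequality on every compact neighbourhood of $S^*$ in $Y$. The exponent can be changed in a standard way (compare \cite{StT}, proof of Theorem 3.4.3).

\begin{lemma}\label{BMb}
Assume Hypothesis \ref{BM}. For each $\epsilon>0$ there is $C$ such that every weighted polynomial $f$ of degree $n$ satisfies
$$\|f\|_Y^\beta\le Ce^{\epsilon n}\int_Y|f|^\beta d\tau.$$
\end{lemma}

\begin{proof}
We may suppose $\|f\|_Y=1$. Then $\|f\|_N=1$, because $N\supset S^*$. Fix an integer $k\ge\beta$ and apply the hypothesis, with $\epsilon/k$, to the weighted polynomial $f^k$ of degree $kn$:
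\[1\le Ce^{\epsilon n}\int_N|f|^kd\tau\le Ce^{\epsilon n}\int_Y|f|^\beta d\tau.\qedhere\]
\end{proof}

\section{the density of one coordinate}

Let $n\ge n_0$. From $|z_i-z_j|\le(1+|z_i|)(1+|z_j|)$ and (\ref{gr}) we see that $A_n(z)$ is at most $C^{n^2}\prod_j(1+|z_j|)^{-a}$, so $Z_n<\infty$. Also $Z_n>0$, since $\tau$ has infinite support. The density of $\psi_n$ with respect to $\tau$ is
$$\varphi_n(w)=\frac1{Z_n}\int_{Y^{n-1}}A_n(w,z_2,\ldots,z_n)\,d\tau(z_2)\cdots d\tau(z_n).$$
Let $\mathcal W_n=\{e^{-nR}p:\deg p\le n-1\}$. The number $B_n(w)$ in (\ref{two}) is the best constant in the inequality
\begin{equation}\label{best}
|f(w)|^\beta\le B_n(w)\int_Y|f|^\beta d\tau,\qquad f\in\mathcal W_n.
\end{equation}

\begin{proposition}\label{key}
For all $n\ge n_0$ and $w\in Y$,
$$n^{-1-\beta}B_n(w)\le\varphi_n(w)\le B_n(w).$$
\end{proposition}

\begin{proof}
As a function of its first variable, $A_n$ is $|f|^\beta$ for some $f\in\mathcal W_n$. So (\ref{best}) gives
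$$A_n(w,z_2,\ldots,z_n)\le B_n(w)\int_YA_n(z_1,z_2,\ldots,z_n)\,d\tau(z_1).$$
Integrating in $z_2,\ldots,z_n$ we get $\varphi_n(w)\le B_n(w)$.

For the other inequality let $f=e^{-nR}p\in\mathcal W_n$. Given $z\in Y^n$, write $z^{(j)}$ for the point obtained by replacing $z_j$ with $w$. Cleared of denominators, the Lagrange interpolation formula with nodes $z_1,\ldots,z_n$ reads
$$p(w)D(z)=\sum_{j=1}^np(z_j)D(z^{(j)}).$$
This is a polynomial identity, so it holds even if some nodes coincide. Multiply it by $e^{-n[R(w)+R(z_1)+\cdots+R(z_n)]}$ and use $|\sum_jx_j|^\beta\le n^\beta\sum_j|x_j|^\beta$. The result is
$$|f(w)|^\beta A_n(z)\le n^\beta\sum_{j=1}^n|f(z_j)|^\beta A_n(z^{(j)}).$$
Now integrate over $z\in Y^n$. The factor $A_n(z^{(j)})$ does not involve $z_j$, and by symmetry its integral in the remaining variables is $Z_n\varphi_n(w)$. After cancelling $Z_n$ we have
\begin{equation}\label{low}
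|f(w)|^\beta\le n^{1+\beta}\varphi_n(w)\int_Y|f|^\beta d\tau.
\end{equation}
Hence $B_n(w)\le n^{1+\beta}\varphi_n(w)$.
\end{proof}

\section{large deviation}

\begin{theorem}\label{main}
Let $Y\subset\CC$ be a closed set of positive capacity, bounded or not. Let $\beta>0$, let $Q:Y\to\RR$ be continuous and let $\tau$ have support $Y$. Assume Hypotheses \ref{growth} and \ref{BM}. Then the measures $\psi_n$ satisfy an l.d.p. with speed $n$ and rate function $\JJ=2Q-\beta V$. More precisely:
\begin{enumerate}
\item[(i)] for every Borel set $W\subset Y$,
$$\limsup_n\frac1n\log\psi_n(W)\le-\inf_W\JJ;$$
\item[(ii)] for every relatively open set $W\subset Y$,
$$\liminf_n\frac1n\log\psi_n(W)\ge-\inf_W\JJ;$$
\item[(iii)] $\JJ$ is lower semicontinuous and the sets $\{\JJ\le l\}$ are compact.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $W\ne\emptyset$, $s=\inf_W\JJ$ and $\epsilon>0$. By (\ref{BW}) and Lemma \ref{BMb}, $B_n\le Ce^{\epsilon n}e^{-n\JJ}$ on $Y$. Proposition \ref{key} and (\ref{tail}) then give, for $w\in W$ and $n\ge n_0$,
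$$\varphi_n(w)\le Ce^{\epsilon n}e^{-(n-n_0)s}(1+|w|)^{-a}.$$
Integrate over $W$, using (\ref{gr}), and let $n\to\infty$ and then $\epsilon\to0$.

(ii) Let $z_0\in W$ and $s>\JJ(z_0)$, and take $g=e^{-mR}p$ from Lemma \ref{sharp}. By continuity, $|g|^\beta>e^{-ms}$ on a bounded, relatively open neighbourhood $U\subset W$ of $z_0$. For $n\ge n_0$ write $n=km+r$ with $1\le r\le m$, and put
$$f=e^{-nR}p^k=e^{-rR}g^k\in\mathcal W_n.$$
As $R$ is bounded below, $\|f\|_Y\le C$, and so $\int_Y|f|^\beta d\tau\le C$ by (\ref{int}). As $R$ is bounded on $U$, we have $|f|^\beta\ge ce^{-ns}$ there. By (\ref{low}), $\varphi_n\ge c\,n^{-1-\beta}e^{-ns}$ on $U$, whence
$$\psi_n(W)\ge c\,n^{-1-\beta}e^{-ns}\tau(U).$$
Here $\tau(U)>0$ because $\tau$ has support $Y$. The lower limit is therefore at least $-s$. Let $s$ decrease to $\JJ(z_0)$ and optimize over $z_0\in W$.

(iii) The sets $\{\JJ\le l\}$ are bounded by (\ref{Jgr}), so only lower semicontinuity is in question. It is clear when $V$ is continuous, which is the situation considered in \cite{B}. In general it follows from Lemma \ref{irr} below.
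\end{proof}

\begin{remark}
The estimates just made also show that $\frac1n\log\varphi_n\to-\JJ$ at every point of $Y$. The lower bounds do not use Hypothesis \ref{BM}. As observed in (\cite{B}, Remark 7.4), the probability that some coordinate lies in $W$ is between $\psi_n(W)$ and $n\psi_n(W)$, so it too satisfies (i) and (ii).
\end{remark}

\section{the irregular case}

If $V$ is continuous, the proof is already complete, and (\ref{Vstar}) gives the explicit form of the rate function in \cite{B},
$$\JJ(z)=2Q(z)-\beta\Big(\int\log|z-t|\,d\mu(t)+\rho\Big).$$
This section serves only to extend statement (iii) to sets for which $V$ is discontinuous. For them the right side of this formula has to be replaced by its positive part.

\begin{lemma}\label{irr}
On $Y$ we have $V=\min\{R,V^*\}$. Hence $\JJ=\beta\max\{R-V^*,0\}$, and $\JJ$ is lower semicontinuous.
\end{lemma}

\begin{proof}
Clearly $V\le\min\{R,V^*\}$. Fix $z_0\in Y$ and put $h=V^*(z_0)$ and $d=\max\{h-R(z_0),0\}$. We must show that $V(z_0)\ge h-d$. By (\ref{gr}) there is $C_0$ with $\log^+|z-z_0|\le R+C_0$ on $Y$.

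Given $\epsilon>0$, let $\Omega$ be the open disc with centre $z_0$ and radius $\delta<1$, where $\delta$ is so small that $V\le h+\epsilon$ on $\overline\Omega$ and $R\ge R(z_0)-\epsilon$ on $Y\cap\Omega$. By the definition of $V^*$, some $u\in\mathcal L$ exceeds $h-\epsilon$ at a point within $\delta/2$ of $z_0$. Let $\hat u$ be the Poisson modification of $u$ in $\Omega$. It is subharmonic on $\CC$ and equals $u$ off $\Omega$. In $\Omega$ it is harmonic, with $u\le\hat u\le h+\epsilon$. Harnack's inequality, applied to $h+\epsilon-\hat u$, gives $\hat u(z_0)\ge h-5\epsilon$.

Put $\eta=d/|\log\delta|$ and $v=\hat u+\eta\log\max\{|z-z_0|,\delta\}$. On $Y\cap\Omega$ we have $v=\hat u-d\le R+2\epsilon$, and on $Y\setminus\Omega$ we have $v\le R+\eta(R+C_0)$. Since $R+C_0\ge0$, it follows that $(v-2\epsilon-\eta C_0)/(1+\eta)\in\mathcal L$. Therefore
$$V(z_0)\ge\frac{h-d-7\epsilon-\eta C_0}{1+\eta}.$$
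Let $\delta\to0$, so that $\eta\to0$, and then let $\epsilon\to0$.
\end{proof}

\end{document}
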